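\documentclass[notitlepage,nofootinbib]{revtex4-1}
\usepackage{mathtools,amssymb,bm,hyperref}
\allowdisplaybreaks[1]

\newcommand\+{\dagger}
\newcommand\up{\uparrow}
\newcommand\down{\downarrow}
\newcommand\eF{\epsilon_F}
\newcommand\kF{k_F}
\newcommand\vF{v_F}
\newcommand\T{\mathcal{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Quantized conductance of spin-space transport in one-dimensional repulsive Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A spin-dependent potential drives a current between unequally populated spin superpositions of a Fermi gas.
For two components in one dimension, lowest-order perturbation theory predicts that a weak repulsion makes the conductance grow as a power law at low energy.
We determine where this growth ends, for any number $N$ of components.
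The potential cuts the gas in two, and the marginally irrelevant spin interaction in bulk makes the $N$ reflection phases repel each other until the reflection matrix is traceless.
The conductance of every equally weighted superposition therefore tends to $2/h$, independently of $N$, the interaction, and the potential.
Apart from fine-tuned cases that we identify, this limit is derived for potentials of any strength at weak repulsion, and for weak or opaque potentials at any repulsion.
For $N=3$ the limit can be a perfect circulator, and for $N=2$ we obtain crossover functions in closed form.
\end{abstract}

\maketitle

\section{Introduction}
Internal states of ultracold atoms can replace the leads of a mesoscopic device.
When several spin superpositions of a Fermi gas are populated unequally, a localized spin-dependent potential converts one into another at a rate given by a Landauer formula~\cite{Knap,Nishida,You}.
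Nakada, Uchino, and Nishida derived this formula for $N$ noninteracting components~\cite{Nakada}, and two- and three-terminal versions have since been realized with $^{173}$Yb atoms~\cite{Ono}.

Because all the leads overlap in space, they interact with each other.
Reference~\cite{Nakada} treated this effect for $N=2$ in one dimension.
For a weak repulsion $g$, and to lowest order in the potential, it found the conductance $G\propto E^{-g/2\pi\vF}$, where $E$ is the larger of temperature and bias and $\vF$ is the Fermi velocity.
To our knowledge this is still the best result on the problem, which Ref.~\cite{Ono} lists among its future directions.
Since the expression diverges, it leaves the low-energy limit undetermined.

Work on quantum wires and spin chains suggests a nonuniversal limit.
A barrier cuts a repulsive wire in two~\cite{Kane,Furusaki}, and a magnetic field at the resulting edge generates a line of fixed points, labeled by a spin rotation angle, when bulk backscattering is neglected~\cite{Affleck,Balents,Bena}.
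There are also indications that backscattering should not be neglected.
It enhances the edge spin operator logarithmically~\cite{Brunel,Qin}, and bulk current-current perturbations are known to induce flows of conformal boundary conditions~\cite{Fredenhagen}.
In the different setting of a weakly interacting ferromagnetic wire, a transverse impurity field can flow to a perfect spin-flip reflector, depending on an inequality among the interaction constants~\cite{Araujo}.

In this paper we show that the low-energy limit is universal.
For any $N\geq2$, an equally weighted superposition $\alpha$ biased against all the others has the conductance
\begin{align}\label{eq:main}
\lim_{E\to0}G_\alpha=\frac1\pi \qquad (g>0)
\end{align}
in units of $\hbar=k_B=1$.
This is $2/h$, the largest value that the Landauer formula allows.
Section~\ref{sec:transport} expresses the conductance of a cut wire through its reflection phases, and Sec.~\ref{sec:interaction} shows that the flow of these phases leads to Eq.~(\ref{eq:main}) at any repulsion unless they are fine tuned.
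This covers opaque barriers.
Section~\ref{sec:global} extends the result to potentials of any strength at weak repulsion and to weak potentials at any repulsion, and gives explicit crossovers for $N=2$.
Our derivations use the standard low-energy theory of the bulk and the renormalization group, and Sec.~\ref{sec:conclusion} states what they leave open.

\section{Quantum transport}\label{sec:transport}
We consider the Hamiltonian
\begin{align}\label{eq:H}
H=\sum_{\sigma=1}^N\int\!dx\,\psi_\sigma^\+\left[-\frac{\partial_x^2}{2m}+V_\sigma(x)\right]\psi_\sigma
+\frac g2\sum_{\sigma,\tau}\int\!dx\,\psi_\sigma^\+\psi_\tau^\+\psi_\tau\psi_\sigma,
\end{align}
where $g\geq0$ and the potentials are localized near the origin but need not be even.
Following Ref.~\cite{Nakada}, we call $\sigma$ the spin and call the superpositions $\psi_\alpha=\sum_\sigma U_{\alpha\sigma}\psi_\sigma$, with $U$ unitary, the channels.
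The gas is prepared without the potentials at temperature $T$ and chemical potentials $\mu_\alpha$, which we measure from their mean.
The potentials are then switched on, and the current $I_\alpha=-dN_\alpha/dt$ is observed at a time $t_\mathrm{obs}$.

We define $E=\max(T,|\mu_\alpha-\mu_\beta|)$ and $l=\ln(\eF/E)$, where $\eF$ is the Fermi energy, and denote $d/dl$ by a dot.
The low-energy limit means $E\to0$ at fixed $Et_\mathrm{obs}$, followed by $Et_\mathrm{obs}\to\infty$.%
\footnote{At finite $E$ this describes the window $1\ll Et_\mathrm{obs}\ll1/y$, where $y\simeq1/Nl$ is the running coupling introduced below.
At longer times spin currents also precess and relax in bulk, which is not a property of the contact.
The fixed-point calculation of Ref.~\cite{Nakada} omits these bulk processes as well.}

\subsection{Scattering matrix}
Let $j=1,2$ label the two sides of the potential and let $x>0$ be the distance from it.
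On each side we write $\psi_\sigma\simeq e^{-i\kF x}a_{j\sigma}+e^{i\kF x}b_{j\sigma}$.
For $g=0$, the outgoing fields $b$ are related to the incoming fields $a$ by the symmetric unitary matrix
\begin{align}
S_\sigma=\begin{pmatrix}r_{1\sigma}&t_\sigma\\t_\sigma&r_{2\sigma}\end{pmatrix}.
\end{align}
Channel $\beta$ brings an excess flux $\mu_\beta/2\pi$ from each side, so that
\begin{align}\label{eq:landauer}
I_\alpha=\sum_\beta G_{\alpha\beta}(\mu_\alpha-\mu_\beta),\qquad
G_{\alpha\beta}=\frac1{2\pi}\Bigl\|\sum_\sigma U_{\alpha\sigma}S_\sigma U_{\beta\sigma}^*\Bigr\|^2,
\end{align}
where $\|M\|^2=\mathrm{tr}\,M^\+M$.
This is the one-dimensional Landauer formula of Ref.~\cite{Nakada}, written without assuming parity or $G_{\alpha\beta}=G_{\beta\alpha}$.
Unitarity gives $\sum_\beta G_{\alpha\beta}=1/\pi$.
The conductance of channel $\alpha$ against all the others is thus
\begin{align}\label{eq:total}
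G_\alpha\equiv\sum_{\beta\neq\alpha}G_{\alpha\beta}
=\frac1\pi-\frac1{2\pi}\Bigl\|\sum_\sigma p_\sigma S_\sigma\Bigr\|^2,\qquad p_\sigma=|U_{\alpha\sigma}|^2.
\end{align}
For $N=2$ we set $p_\up=\cos^2(\vartheta/2)$ and obtain
\begin{align}\label{eq:two}
G=\frac{\sin^2\vartheta}{8\pi}\,\|S_\up-S_\down\|^2.
\end{align}

\subsection{Cut wire}\label{sec:cut}
For $g>0$ we use the following established description of the bulk~\cite{Sutherland,Frahm,Capponi,Giamarchi}.
The charge sector is a Tomonaga-Luttinger liquid with $1/N<K_c<1$, so that
\begin{align}
z\equiv\frac1N\left(\frac1{K_c}-1\right)
\end{align}
lies between 0 and 1.
The spin sector is the $\mathrm{SU}(N)_1$ current algebra with velocity $v_s$, which is also the spin sector of free fermions.
Its incoming currents can be represented as $J^a_{\sigma\tau}=a_\sigma^\+a_\tau-\delta_{\sigma\tau}\rho^a/N$ with $\rho^a=\sum_\sigma a_\sigma^\+a_\sigma$, and likewise for the outgoing ones.
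They are coupled by the marginally irrelevant interaction
\begin{align}\label{eq:marginal}
H_y=-2\pi v_s\,y\sum_{j,\sigma,\tau}\int_0^\infty\!dx\,J^a_{j,\sigma\tau}J^b_{j,\tau\sigma},\qquad
\dot y=-Ny^2+O(y^3),\qquad y>0.
\end{align}
Hence $y\simeq1/Nl$ at low energy, so that $\int y\,dl$ diverges while $\int y^2dl$ converges.

Let us first set $y=0$ and suppose that the wire is cut.
The potential conserves the number of each spin, and the spin boundary condition is
\begin{align}\label{eq:boundary}
J^b_{j,\sigma\tau}(0)=e^{-i(\theta_{j\sigma}-\theta_{j\tau})}J^a_{j,\sigma\tau}(0).
\end{align}
An operator that adds $n_\sigma$ atoms of spin $\sigma$ to an open end, with $n=\sum_\sigma n_\sigma$, has the dimension $\frac12(\sum_\sigma n_\sigma^2-n^2/N)+n^2/2NK_c$.
Transferring these atoms across the cut therefore has the dimension $\sum_\sigma n_\sigma^2+zn^2>1$, and the cut is stable~\cite{Kane,Furusaki}.
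The only marginal boundary operators allowed are the densities of each spin, which shift the reflection phases $\theta_{j\sigma}$.

The bias couples only to the spin sector.
Since no charge crosses the cut, $I_\alpha$ also belongs to that sector.
Its Hamiltonian, initial state, and boundary condition coincide with those of free fermions having velocity $v_s$, $t_\sigma=0$, and $r_{j\sigma}=e^{i\theta_{j\sigma}}$.
Equations~(\ref{eq:landauer})--(\ref{eq:two}) do not contain the velocity, so they hold exactly at these fixed points for any $K_c$.
In terms of the trace of the reflection matrix,
\begin{align}
Z_j\equiv\sum_\sigma r_{j\sigma},
\end{align}
a channel with equal weights $p_\sigma=1/N$ has
\begin{align}\label{eq:cut}
G_\alpha=\frac1{2\pi}\sum_{j=1,2}\left(1-\frac{|Z_j|^2}{N^2}\right).
\end{align}
For $N=2$ with general weights, the right-hand side is multiplied by $\sin^2\vartheta$.

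When $y$ and the irrelevant couplings are restored, Eq.~(\ref{eq:cut}) holds with the phases evaluated at the scale $l$, up to corrections that vanish together with those couplings.
It remains to find the limit of $Z_j(l)$.

\section{Interaction effects}\label{sec:interaction}
\subsection{Renormalization}
We first derive the flow of $S_\sigma$ for $\gamma\equiv g/2\pi\vF\ll1$ by the method of Refs.~\cite{Yue,Lal}.
Apart from chiral terms that only renormalize velocities, the nonoscillating part of the interaction on each side is
\begin{align}
2\pi\vF\int_0^\infty\!dx\,\Bigl[\gamma_2\,\rho^a\rho^b
-y\sum_{\sigma,\tau}a_\sigma^\+a_\tau\,b_\tau^\+b_\sigma\Bigr],\qquad \gamma_2=z+\frac yN.
\end{align}
The bare values are $\gamma_2=y=\gamma$, and the one-loop bulk flow gives
\begin{align}\label{eq:running}
z=\left(1-\frac1N\right)\gamma,\qquad y=\frac\gamma X,\qquad X\equiv1+N\gamma l.
\end{align}
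Reflection of the filled Fermi sea produces the contraction
\begin{align}
\langle a_{j\sigma}^\+(x)b_{j\tau}(x)\rangle
=\delta_{\sigma\tau}r_{j\sigma}\int_{-\infty}^0\!\frac{dk}{2\pi}\,e^{2ikx}
=\frac{\delta_{\sigma\tau}r_{j\sigma}}{4\pi ix}.
\end{align}
The Hartree-Fock potential is then $i\vF\sum_{j,\sigma}\int(dx/x)f_{j\sigma}b_{j\sigma}^\+a_{j\sigma}+\mathrm{H.c.}$, where
\begin{align}\label{eq:f}
f_{j\sigma}=\tfrac12\left(\gamma_2r_{j\sigma}-yZ_j\right).
\end{align}
At the Fermi energy, the wave amplitudes in this potential obey $x\partial_xb=fa$ and $x\partial_xa=f^*b$.
Writing $b=Sa$ at the distance $x\propto e^l$, we find
\begin{align}\label{eq:flow}
\dot S_\sigma=F_\sigma-S_\sigma F_\sigma^\+S_\sigma,\qquad F_\sigma=\mathrm{diag}(f_{1\sigma},f_{2\sigma}).
\end{align}
Inserting its solution into Eq.~(\ref{eq:landauer}) sums the leading logarithms to all orders in the potential.

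For a cut wire, Eq.~(\ref{eq:flow}) becomes $\dot\theta_{j\sigma}=2\im(f_{j\sigma}e^{-i\theta_{j\sigma}})$, from which $\gamma_2$ drops out.
The remaining term is valid at any $K_c$.
Indeed, Eqs.~(\ref{eq:marginal}) and (\ref{eq:boundary}) involve only spin currents, so the correction of first order in $y$ can be computed in their free-fermion representation, as was just done.
Near the cut, and at any repulsion, the phases on each side thus obey
\begin{align}\label{eq:phase}
\dot\theta_\sigma=y\sum_\tau\sin(\theta_\sigma-\theta_\tau)+y^2B_\sigma+O(e^{-\eta l}).
\end{align}
Here $B_\sigma$ collects the higher orders in $y$ and is a smooth periodic function of the phases.
We only need that $B_\sigma=B_\tau$ when $e^{i\theta_\sigma}=e^{i\theta_\tau}$, which holds because the boundary condition then preserves an $\mathrm{SU}(2)$ symmetry of the bulk.
The last term, with some $\eta>0$, comes from tunneling and the other irrelevant operators.

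The leading term of Eq.~(\ref{eq:phase}) is the Kuramoto model of identical oscillators with repulsive coupling~\cite{Watanabe}.
It also has the form obtained by summing the gradient flow of Ref.~\cite{Fredenhagen} over the generators of $\mathrm{SU}(N)$.%
\footnote{An exact solution provides a check.
For $N=2$ and $\theta=\theta_\up-\theta_\down$, Eqs.~(\ref{eq:marginal}) and (\ref{eq:phase}) give $\tan(\theta/2)\propto1/y\simeq2l$.
The Heisenberg chain has the same low-energy spin sector.
With an edge field, the ratio of its two spinon reflection amplitudes is $-(\lambda+i\zeta)/(\lambda-i\zeta)$, where $\zeta$ is fixed by the field and the rapidity $\lambda$ grows linearly with $l$~\cite{Grisaru}.
This gives $|\tan(\theta/2)|=\lambda/|\zeta|\propto l$, confirming the sign and coefficient in Eq.~(\ref{eq:phase}).}

\subsection{Quantization}\label{sec:quantization}
We now determine all possible limits of Eq.~(\ref{eq:phase}), keeping its correction terms.
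Write $Z=|Z|e^{i\Theta}$ and $v_\sigma=\sum_\tau\sin(\theta_\sigma-\theta_\tau)=|Z|\sin(\theta_\sigma-\Theta)$.
Because $\partial|Z|^2/\partial\theta_\sigma=-2v_\sigma$, we have
\begin{align}\label{eq:lyapunov}
\frac{d|Z|^2}{dl}=-2y\sum_\sigma v_\sigma^2+O(y^2)+O(e^{-\eta l}).
\end{align}
The last two terms are integrable and $|Z|^2$ is nonnegative.
Therefore $|Z|$ has a limit and $\int ds\sum_\sigma v_\sigma^2$ is finite, where $s=\int^ly\,dl$.
Since $s\to\infty$ and $dv_\sigma/ds$ is bounded, every $v_\sigma$ tends to zero.

Suppose that the limit of $|Z|$ is not zero.
Then each $\theta_\sigma-\Theta$ tends to $0$ or $\pi$ modulo $2\pi$.
If $n$ of them tend to $0$, we have $|Z|\to2n-N$, so that $n>N/2$ and $n\geq2$.
The difference $\chi$ between any two of these $n$ phases tends to zero and obeys
\begin{align}
\dot\chi=y\,[2n-N+o(1)]\,\chi+O(e^{-\eta l}),
\end{align}
where we used $B_\sigma-B_\tau=O(\chi)$.
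The first term pushes the phases apart, so $d|\chi|/dl\geq-Ce^{-\eta l}$ at large $l$ for some constant $C$.
Integrating from $l$ to infinity gives $|\chi(l)|\leq Ce^{-\eta l}/\eta$.
On each side of the cut there are thus only two alternatives:
\begin{enumerate}
\item[(a)] $Z\to0$;
\item[(b)] $n>N/2$ phases coincide up to $O(e^{-\eta l})$, and $|Z|\to2n-N$.
\end{enumerate}

Alternative (b) requires fine tuning.
Let the irrelevant couplings have size $\varepsilon$ at a scale $l_0$.
The distance $\chi$ on the circle between any two phases satisfies $|\dot\chi|\leq C_1y\chi+C_2\varepsilon e^{-\eta(l-l_0)}$ with constants $C_1$ and $C_2$.
If $l_0$ is large enough that $C_1y\leq\eta/2$, integration gives
\begin{align}\label{eq:separation}
e^{\eta(l-l_0)/2}\chi(l)\geq\chi(l_0)-2C_2\varepsilon/\eta.
\end{align}
Two phases separated by more than $2C_2\varepsilon/\eta$ at one such scale can therefore never merge as fast as (b) demands.
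Thus (b) can occur only if a majority of the phases agree to within the irrelevant couplings at every late scale, which imposes $n-1$ conditions on the potential.

Substituting (a) into Eq.~(\ref{eq:cut}) yields Eq.~(\ref{eq:main}).
This establishes the result at any repulsion for a generic opaque barrier, which starts near the cut.
Even in case (b) the limit is quantized, with the side in question contributing $2n(N-n)/\pi N^2$ instead of $1/2\pi$.
This case is relevant when a majority of the spins share the same potential.

For $N=2$ and $3$, the condition $Z=0$ fixes the relative phases up to their order, because the $e^{i\theta_\sigma}$ must form an antipodal pair or an equilateral triangle.
Equation~(\ref{eq:total}) is then universal for arbitrary weights:
\begin{align}\label{eq:small}
G_\alpha\to
\begin{dcases}
\frac{\sin^2\vartheta}{\pi} & (N=2)\\
\frac3\pi\,(p_1p_2+p_2p_3+p_3p_1) & (N=3).
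\end{dcases}
\end{align}
For $N=3$ and even potentials, both sides have $e^{i\theta_\sigma}\propto e^{\pm2\pi i\sigma/3}$ with the same sign.
With $U_{\alpha\sigma}=e^{2\pi i\alpha\sigma/3}/\sqrt3$, Eq.~(\ref{eq:landauer}) gives $G_{\alpha\beta}\to\delta_{\beta,\alpha\pm1}/\pi$ with indices taken modulo 3, which is a perfect three-terminal circulator.

\section{Global flows}\label{sec:global}
We next show that potentials starting far from the cut also reach it and end in alternative (a).

\subsection{Weak interaction}\label{sec:weak}
Consider Eqs.~(\ref{eq:running})--(\ref{eq:flow}) with arbitrary initial matrices $S_\sigma$.
We write $r_{j\sigma}=c_\sigma e^{i\theta_{j\sigma}}$, $\T_\sigma=|t_\sigma|^2=1-c_\sigma^2=e^{-q_\sigma}$, and $h_{j\sigma}=f_{j\sigma}e^{-i\theta_{j\sigma}}$.
With the spin index suppressed, unitarity gives $t^2=-\T e^{i(\theta_1+\theta_2)}$.
The diagonal element $\dot r_1=f_1-f_1^*r_1^2-f_2^*t^2$ of Eq.~(\ref{eq:flow}) then becomes
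\begin{align}\label{eq:polar}
\dot q=2c\re(h_1+h_2),\qquad
c\,\dot\theta_1=(1+c^2)\im h_1-\T\im h_2,
\end{align}
and the equation for $\theta_2$ follows by exchanging the sides.

Our argument rests on how this flow changes the volume $\prod_\sigma dq_\sigma d\theta_{1\sigma}d\theta_{2\sigma}$.%
\footnote{For each spin this volume is proportional to $d^2r_1\,d(\arg t)/\T$, so it is smooth and positive wherever $t\neq0$, including at $c=0$.
The divergence computed below extends there by continuity.}
Split $h_j=\kappa c/2+\tilde h_j$, where $\kappa=\gamma_2-y$ and $\tilde h_je^{i\theta_j}$ depends only on the other spins.
Using $\partial c/\partial q=\T/2c$, we obtain
\begin{align}
\frac{\partial\dot q}{\partial q}=2\kappa\T+\frac\T c\re(\tilde h_1+\tilde h_2),\qquad
\frac{\partial\dot\theta_j}{\partial\theta_j}=-\frac{1+c^2}{c}\re\tilde h_j.
\end{align}
The three derivatives add up to $2\kappa-\dot q$.
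Since $\sum_\sigma\dot q_\sigma=2\gamma_2\sum_\sigma c_\sigma^2-y\sum_j|Z_j|^2$, the divergence of the flow is
\begin{align}\label{eq:divergence}
D=2\gamma_2\sum_\sigma\T_\sigma+y\left(|Z_1|^2+|Z_2|^2-2N\right)
\geq2z\sum_\sigma\T_\sigma-2Ny.
\end{align}
Let $A$ be a measurable set of initial values on which all $q_\sigma$ are bounded, and let $A(l)$ be its image.
Liouville's theorem and $N\int_0^ly\,dl'=\ln X$ give
\begin{align}\label{eq:volume}
\vol A(l)\geq X^{-2}\int_A\exp\Bigl[2z\int_0^l\!dl'\sum_\sigma\T_\sigma(l')\Bigr].
\end{align}
On the other hand, every $\dot q_\sigma$ is bounded, so that $\vol A(l)=O(l^N)$.

We first show that the wire is cut.
Equation~(\ref{eq:f}) implies $\re(h_1+h_2)\geq zc-Ny$.
If $c>2Ny/z$ at some scale $l_0$, this inequality persists because $c$ increases while $y$ decreases.
Then $\dot q\geq zc(l_0)^2$, and $\T$ decays exponentially.
The only other possibility is that $c\leq2Ny/z$ at all scales, so that $\T\to1$ uniformly.
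If this happened for some spin on a set $A$ of positive volume, Eq.~(\ref{eq:volume}) would grow exponentially, contradicting $\vol A(l)=O(l^N)$.
Hence all $\T_\sigma$ decay exponentially for almost all initial values.

For these initial values, Eq.~(\ref{eq:polar}) takes the form of Eq.~(\ref{eq:phase}), so that (a) or (b) holds.
Every trajectory of type (b) has, for some integer $M$, two phases within $e^{-l/M}$ of each other for all $l\geq M$.
A set $A$ with this property satisfies
\begin{align}
X^{-2}\vol A\leq\vol A(l)=O(l^Ne^{-l/M}),
\end{align}
and hence $\vol A=0$.
Taking a countable union, we conclude that
\begin{align}\label{eq:global}
t_\sigma\to0\quad\text{and}\quad Z_1,Z_2\to0
\end{align}
for all bare scattering matrices outside a set of measure zero.

Even potentials form a set of measure zero themselves and need a separate statement.
In terms of the even and odd phase shifts $\delta^0$ and $\delta^1$, they have $r_1=r_2=ce^{i\theta}$ with
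\begin{align}\label{eq:shifts}
c=\sin(\delta^0-\delta^1),\qquad\theta=\delta^0+\delta^1+\pi/2,
\end{align}
where $c$ now has either sign.
The flow reduces to
\begin{align}\label{eq:even}
\dot c=2(1-c^2)\re h,\qquad\dot\theta=2c\im h.
\end{align}
In the coordinates $(\mathrm{artanh}\,c,\theta)$, the velocities are bounded and each spin contributes $\kappa\T-2c\re\tilde h=\kappa-\dot q/2$ to the divergence.
The total is $D/2$, and the same argument proves Eq.~(\ref{eq:global}) for almost all phase shifts.

Higher orders in $\gamma$ do not change the limit.
They are of relative size $O(\gamma)$ on any finite interval of $\gamma l$.
For a potential obeying Eq.~(\ref{eq:global}) and sufficiently small $\gamma$, the exact trajectory therefore reaches a scale where $\T_\sigma$ and $y/z$ are as small as we wish and $|Z_j|<1/2$.
From there Sec.~\ref{sec:quantization} applies.
The correction terms in Eq.~(\ref{eq:lyapunov}) are now $O(y^2)+O(\gamma\T_\sigma)$, with $\T_\sigma$ decaying at a rate of order $\gamma$, so they raise $|Z_j|^2$ by at most $O(y)+O(\T_\sigma)$.
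The limit of $|Z_j|$ is thus an integer smaller than one, and Eq.~(\ref{eq:main}) follows.

\subsection{Weak potential}
We now fix any $g>0$ and scale all potentials down by a common factor.
In the clean wire, an operator that backscatters $n_\sigma$ atoms of spin $\sigma$ has the dimension $\sum_\sigma n_\sigma^2-(1-K_c)(\sum_\sigma n_\sigma)^2/N$.
For $1/N<K_c<1$, it is relevant only for a single atom, with the amplitude $w_\sigma=\int dx\,e^{-2i\kF x}V_\sigma(x)$.
Forward scattering is marginal and vanishes with the potential.
The linearized flow is
\begin{align}\label{eq:linear}
\dot w_\sigma=\frac{1-K_c+y}{N}\,w_\sigma-y\sum_\tau w_\tau+O(y^2w).
\end{align}
The terms of order $y$ again involve only the spin sector, so they can be read off from Eq.~(\ref{eq:flow}), which gives $\dot r_{j\sigma}=2f_{j\sigma}$ near $t_\sigma=1$.
The mean $w_\mathrm{av}=\sum_\sigma w_\sigma/N$ and the deviations $\tilde w_\sigma=w_\sigma-w_\mathrm{av}$ do not mix, by $\mathrm{SU}(N)$ symmetry, and behave as
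\begin{align}\label{eq:scaling}
\tilde w_\sigma\propto e^{(1-K_c)l/N}y^{-1/N^2},\qquad
w_\mathrm{av}\propto e^{(1-K_c)l/N}y^{1-1/N^2}.
\end{align}

We assume that no $\tilde w_\sigma$ vanishes.
The weaker the potential, the later $\tilde w_\sigma$ reaches a given small value, and both $y$ and $w_\mathrm{av}/\tilde w_\sigma$ tend to zero at that scale.
The crossover is then governed by $\tilde w_\sigma$ alone.
We bosonize, integrate out the fields away from the origin~\cite{Kane}, and absorb $\arg\tilde w_\sigma$ into a shift of the density field $2\phi_\sigma$.
The resulting action in imaginary time $u$ is
\begin{align}\label{eq:action}
\mathcal S=\int\!\frac{d\omega}{2\pi}\frac{|\omega|}{\pi}
\Bigl[\sum_\sigma|\phi_\sigma(\omega)|^2+z\Bigl|\sum_\sigma\phi_\sigma(\omega)\Bigr|^2\Bigr]
-\sum_\sigma\lambda_\sigma\int\!du\,\cos2\phi_\sigma(u),
\end{align}
where $\lambda_\sigma\propto|\tilde w_\sigma|$ is positive.

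To find its end point at finite $z$, we use a correlation inequality due to Ginibre and to Fr\"ohlich and Park~\cite{Ginibre,Frohlich}, whose proof is short.
Take two independent copies $\phi$ and $\phi'$ and set $\phi^\pm=(\phi\pm\phi')/\sqrt2$.
For real linear functionals $P$ and $Q$,
\begin{align}\label{eq:ginibre}
\langle P^2Q^2\rangle-\langle P^2\rangle\langle Q^2\rangle
=2\langle P(\phi^+)Q(\phi^+)P(\phi^-)Q(\phi^-)\rangle\geq0.
\end{align}
The inequality holds because the Gaussian weight factorizes in $\phi^\pm$ and $\cos2\phi+\cos2\phi'=2\cos(\sqrt2\phi^+)\cos(\sqrt2\phi^-)$, so that every term of the expansion in $\lambda_\sigma$ is a square.
It shows that adding a positive quadratic form to the action can only decrease $|\omega|\langle|\phi_\sigma(\omega)|^2\rangle$.
By the Kubo formula, this quantity at $\omega\to0$ measures the real-space conductance of spin $\sigma$ through the barrier.

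Now lower $z$ to a small $z'>0$ for frequencies below a scale at which $\lambda_\sigma$ is still weak.
The modified action describes weakly interacting fermions with $y=0$, for which Eq.~(\ref{eq:polar}) gives $\dot\T_\sigma=-2z'\T_\sigma(1-\T_\sigma)$.
Its real-space conductances vanish at low energy.
By Eq.~(\ref{eq:ginibre}), so do those of the original action, which means that the wire is cut.

Because the action is even, each $2\phi_\sigma$ is pinned at $0$ or $\pi$.
It is pinned at $0$, since the expansion of $\langle\cos2\phi_\sigma\rangle$ at any distance from the barrier is a ratio of sums of positive terms.
Undoing the shift, we find that the reflection phases on the two sides are $\pm\arg\tilde w_\sigma$, up to constants common to all spins.
A sufficiently weak potential follows this trajectory until the irrelevant couplings at the cut are small.
Equation~(\ref{eq:separation}) then excludes (b) provided that no more than half of the $\tilde w_\sigma$ have the same argument, which is the generic situation.%
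\footnote{For even potentials the $\tilde w_\sigma$ are real, and the condition requires equally many of each sign.
Otherwise the wire is still cut, but the choice between (a) and (b) is made at higher order in the potential.}
Equation~(\ref{eq:main}) thus holds at any repulsion.

For $N=2$ we have $\tilde w_\up=-\tilde w_\down$, and the only requirement is $w_\up\neq w_\down$.
In this case Eq.~(\ref{eq:action}) is the action of a spin-independent barrier, whose exact solution~\cite{Lesage} confirms the flow to a cut wire.

\subsection{Two channels}
Finally, we make the flow explicit for $N=2$, even potentials, and weak repulsion, which is the setting of Ref.~\cite{Nakada}.
With $k=-\cos(\theta_\up-\theta_\down)$ and $\kappa=(\gamma-y)/2\geq0$, Eq.~(\ref{eq:even}) reads
\begin{subequations}\label{eq:three}
\begin{align}
\dot c_\up&=(1-c_\up^2)(\kappa c_\up+ykc_\down),\\
\dot c_\down&=(1-c_\down^2)(\kappa c_\down+ykc_\up),\\
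\dot k&=2y(1-k^2)\,c_\up c_\down.
\end{align}
\end{subequations}
These equations are invariant under reversing the signs of any two variables.
Suppose that initially $c_\up c_\down k\geq0$ and at most one factor vanishes.
We may then take all three nonnegative.
They are nondecreasing and become positive at once, and because $\int y\,dl$ diverges they all tend to one, which is Eq.~(\ref{eq:global}).

In particular, Ref.~\cite{Nakada} studied potentials with $V_\down=0$, for which $c_\down=0$ initially.
By Eq.~(\ref{eq:shifts}), the condition $c_\up k\neq0$ becomes
\begin{align}
\sin2\delta_\up^0\neq\sin2\delta_\up^1.
\end{align}
It holds for a zero-range potential of any finite nonzero strength.
Wherever it holds, the low-energy conductance is $\sin^2\vartheta/\pi$, whether or not the potential is resonant.

Equations~(\ref{eq:three}) can be integrated on two invariant families.
The first has $r_\up=-r_\down$ and $t_\up=t_\down$, as is the case to leading order for a weak potential with $V_\down=-V_\up$.
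There $\dot c=\gamma_2c(1-c^2)$ with $\gamma_2=(\gamma+y)/2$.
The second consists of impenetrable barriers, where $\theta=\theta_\up-\theta_\down$ obeys $\dot\theta=2y\sin\theta$.
In both cases Eq.~(\ref{eq:two}) gives
\begin{align}\label{eq:crossover}
G=\frac{\sin^2\vartheta}{\pi}\,\frac{W}{1+W},\qquad
W=\begin{dcases}
\left|\frac{r_\up}{t_\up}\right|^2\left(\frac\eF E\right)^{\gamma}\sqrt{1+2\gamma\ln\frac\eF E} & (r_\up=-r_\down,\ t_\up=t_\down)\\
\tan^2(\delta_\up^0-\delta_\down^0)\left(1+2\gamma\ln\frac\eF E\right)^2 & (t_\up=t_\down=0),
\end{dcases}
\end{align}
in terms of the bare amplitudes and phase shifts.

For a general weak potential in the perturbative regime, the same linearized flow gives
\begin{align}\label{eq:born}
G=\frac1{\pi\vF^2}\left[|\bar u|^2+|\bar w|^2\left(\frac\eF E\right)^{\gamma}\sqrt{1+2\gamma\ln\frac\eF E}\,\right],
\end{align}
where $\bar u$ and $\bar w$ are the Fourier components of $\frac12(V_\up-V_\down)\sin\vartheta$ at momenta $0$ and $2\kF$.
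The power law of Ref.~\cite{Nakada} is thus the onset of the crossover.
It is multiplied by the logarithm familiar from $2\kF$ spin correlations~\cite{Giamarchi}, which doubles the apparent exponent as long as $\gamma l\ll1$.

\section{Conclusions}\label{sec:conclusion}
We have determined the low-energy limit of spin-space transport in a one-dimensional repulsive Fermi gas with $N$ components.
Once the wire is cut, the marginal spin interaction drives the reflection matrices to zero trace [Eq.~(\ref{eq:phase})], and every equally weighted channel acquires the conductance $2/h$ [Eq.~(\ref{eq:main})].
For $N=2$ and $3$ the limit is universal for all weights [Eq.~(\ref{eq:small})].
Combined with the result of Ref.~\cite{Nakada} for attraction, the two-terminal conductance of a generic potential becomes a step function of the interaction:
\begin{align}
\lim_{E\to0}G=
\begin{dcases}
0 & (g<0)\\
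\frac{\sin^2\vartheta}{8\pi}\,\|S_\up-S_\down\|^2 & (g=0)\\
\frac{\sin^2\vartheta}{\pi} & (g>0).
\end{dcases}
\end{align}

We derived the flow to a cut wire for weak repulsion, for weak potentials, and for opaque barriers.
When the repulsion and the potential are both of intermediate strength, the quantization of Sec.~\ref{sec:quantization} still applies if the wire is cut.
This is the usual expectation~\cite{Kane,Furusaki}, but we have not derived it in that regime.
The final approach to the limit is logarithmic, so experiments on finite clouds will probe crossovers such as Eq.~(\ref{eq:crossover}).

\end{document}
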